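\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,parskip}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remarks}{Remarks}

\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Chi}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Bnn}{\mathfrak B_{00}}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title{Every $G$-variety has the Weyl group of a spherical orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

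\begin{abstract}
Let a connected reductive group $G$ act on a variety $X$ of arbitrary
complexity, in characteristic $p\ne2$. We show that some birational model
of $X$ contains a spherical orbit with the same rank, the same valuation
cone, and the same action of the Weyl group on $B$-sheets of maximal
rank. The proof recovers the invariant valuations of $X$ from this action:
those lying over a given valuation of $\Bbbk(X)^B$ form a chamber for the
isotropy group of the open sheet.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety with an action of a connected reductive group $G$,
and let $B\subseteq G$ be a Borel subgroup. Among the $B$-stable
irreducible closed subvarieties of $X$, finitely many have the same
complexity and the same rank as $X$. They form a set $\Bnn(X)$ on which
the Weyl group $W$ acts transitively. This action is due to Knop
\cite{Kn95} in characteristic zero, and to Knop and Pezzini \cite{KP15}
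for general $X$ in odd characteristic.

The proof in \cite{KP15} rests on an observation which is checked case by
case. If $G$ has rank $2$ and $H$ is connected, then $\Bnn(G/H)$ is a
point or is isomorphic to $\Bnn(G/K)$ for a \emph{spherical} subgroup $K$.
Our aim is to show that this is a general law. For every $G$ and every
$G$-variety $X$ in characteristic $\ne2$ we find a spherical orbit $Y$, in
a birational model of $X$, such that $\Bnn(X)\cong\Bnn(Y)$. Moreover, $X$
and $Y$ have the same rational character group and the same cone of
central valuations. Hence varieties of positive complexity produce no
little Weyl groups and no spherical roots beyond those of spherical
varieties.

To find $Y$ we describe all invariant valuations of $\Bbbk(X)$ in terms of
the $W$-action. In characteristic zero this description is essentially
known. Brion \cite{Br90} proved that the valuation cone of a spherical
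variety is a Weyl chamber. Knop extended this to arbitrary complexity
\cite{Kn93,Kn94}, and used the moment map to relate the reflection group
to the $W$-action \cite{Kn95}. For $p=0$ our main theorem can be derived
from these papers, although we have not seen it stated; see \cite{KS17}
for related combinatorial results. In odd characteristic, Knop
\cite{Kn14} proved Brion's theorem for spherical varieties by classifying
those of rank one. As far as we know, the identification of the reflection
group with an isotropy group of the $W$-action is new for $p>0$ even if
$X$ is spherical.

We use neither the moment map nor the local structure theorem, and the
hypothesis $p\ne2$ enters only through \cite{KP15}. A one-parameter
subgroup $\lambda$ moves a general point of $Z\in\Bnn(X)$ to infinity, and
so defines an invariant valuation $v_{Z,\lambda}$. We show that $Z$ can be
recovered from this valuation by means of a Bia\l ynicki-Birula cell. For
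spherical varieties in characteristic zero, the use of such cells to study
$B$-orbits goes back to Brion and Luna \cite{BL87}; see also
\cite[\S2.2]{Re10}. We then lower the complexity one step at a time by
passing to residue fields, a technique taken from \cite{Kn93}.

The description of the valuations fails for $p=2$, see \cite{Kn14}. We do
not know whether the spherical orbit $Y$ still exists in that case.

\begin{notation}
The base field $\Bbbk$ is algebraically closed of characteristic $p\ne2$,
and varieties are irreducible. We write $B=TU$ with $T$ a maximal torus
and $U$ unipotent. For a simple root $\alpha$, the symbols $s_\alpha$ and
$P_\alpha\supset B$ stand for the simple reflection and the minimal
parabolic subgroup. Let $\Lambda$ be the space of rational cocharacters of
$T$, with a fixed $W$-invariant scalar product. Let $C\subseteq\Lambda$ be
the closed dominant chamber and $C^\circ$ its interior.

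For a $B$-variety $Z$, let $\Bbbk(Z)^{(B)}$ be the multiplicative group of
rational $B$-eigenfunctions. The weights $\chi_f$ of its elements form a
group $\Chi(Z)$, and we put $\Chi_\QQ(Z)=\Chi(Z)\otimes\QQ$. The rank
$r(Z)$ is the dimension of this space, and the complexity $c(Z)$ is the
transcendence degree of $\Bbbk(Z)^B$. Their sum $d(Z)$ is the codimension
of a general $U$-orbit in $Z$. A \emph{model} of $X$ is a $G$-variety
equivariantly birational to $X$. Valuations are $\QQ$-valued and trivial
on $\Bbbk$.
\end{notation}

\section{The Weyl group and invariant valuations}\label{s:main}

Let $X$ be a $G$-variety. We need the following facts about its $B$-stable
closed subvarieties $Z$, see \cite[\S\S2--4]{Kn95}, \cite[\S5]{Ti11} and
\cite[\S2]{KP15}.

\begin{itemize}
\item[(S1)] One has $c(Z)\le c(X)$ and $r(Z)\le r(X)$, so
$\Bnn(X)=\{Z\mid d(Z)=d(X)\}$. If $Z\ne X$ is $G$-stable then $d(Z)<d(X)$.
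\item[(S2)] The group $W$ acts on $\Bnn(X)$ in such a way that the orbits
of $s_\alpha$ are the fibers of the map $Z\mapsto P_\alpha Z$. Each of
these orbits has exactly one $P_\alpha$-stable element.
\item[(S3)] $\Chi_\QQ(w\cdot Z)=w\Chi_\QQ(Z)$ for $w\in W$ and
$Z\in\Bnn(X)$.
\end{itemize}

It follows that the action is transitive, and that the codimension of $Z$
is the least length of an element $w$ with $Z=w\cdot X$. Also $GZ=X$, so
the $W$-set $\Bnn(X)$ is the same for all models of $X$. Let
\[
W_{(X)}=\{w\in W\mid w\cdot X=X\},\qquad
E=E(X)=\operatorname{Hom}(\Chi(X),\QQ).
\]
By (S3) the group $W_{(X)}$ acts orthogonally on $E$. We call its image
$W_X$.

A valuation of a function field is \emph{geometric} if it is a
non-negative multiple of the order along a prime divisor of a normal
variety with this function field. This property passes to subfields. For a
geometric valuation $u$ of $\Bbbk(X)^B$, let $\cV_u=\cV_u(X)$ be the set of
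$G$-invariant valuations of $\Bbbk(X)$ extending $u$. Let $A_u$ be the set
of homomorphisms $\Bbbk(X)^{(B)}\to\QQ$ extending $u$. It is an affine
space under $E$, and $A_0=E$. The elements of $\cZ=\cZ(X):=\cV_0$ are the
\emph{central} valuations. The following holds in any characteristic, see
\cite{Kn93} or \cite[\S\S19--21]{Ti11}.

\begin{itemize}
\item[(V1)] All elements of $\cV_u$ are geometric, and restriction embeds
$\cV_u$ into $A_u$. The image is a non-empty convex polyhedron whose
recession cone is $\cZ$.
\item[(V2)] A non-trivial invariant geometric valuation $v$ is a multiple
of the order along a $G$-stable prime divisor $D_v$ of a normal model.
Every element of $\Bbbk(D_v)^{(B)}$ has a power which is the residue of an
element of $\Bbbk(X)^{(B)}$.
\item[(V3)] Invariant geometric valuations lift to invariant geometric
valuations along dominant equivariant morphisms.
\end{itemize}

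We can now state the main theorem.

\begin{theorem}\label{thm:main}
Every $G$-variety $X$ has a normal projective model which contains a
spherical $G$-orbit $Y$ with
\[
\Chi_\QQ(Y)=\Chi_\QQ(X),\qquad\cZ(Y)=\cZ(X),\qquad W_{(Y)}=W_{(X)}.
\]
In particular, there is a $W$-equivariant bijection $\Bnn(X)\to\Bnn(Y)$
which preserves codimensions and rational character groups.
\end{theorem}

It is deduced in \S\ref{s:orbit} from the next result, whose proof takes
up \S\S\ref{s:cells}--\ref{s:other}.

\begin{theorem}\label{thm:val}
Let $X$ be a $G$-variety and $u$ a geometric valuation of $\Bbbk(X)^B$.
\begin{itemize}
\item[(a)] The group $W_X$ is generated by reflections, and $\cZ$ is the
chamber containing the image of $-C$. The kernel of $W_{(X)}\to W_X$ is
generated by simple reflections.
\item[(b)] There is a valuation $v_u$ such that $\cV_u=v_u+\cZ$.
\item[(c)] Let $W_{(X)}$ act on $A_u$ by $w(v_u+\mu)=v_u+w\mu$. Then the
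isotropy group of any non-trivial $v\in\cV_u$ is $W_{(D_v)}$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} has the following immediate consequence.

\begin{corollary}
The triples $(\Chi_\QQ(X),\cZ(X),W_{(X)})$ of arbitrary $G$-varieties are
exactly those of spherical homogeneous $G$-varieties.
\end{corollary}

Thus for $p=0$ they can be read off from the classification of spherical
subgroups \cite{Lu01,Lo09,BP16}. For $p>2$, the facets of $\cZ(X)$ are
always defined by spherical roots from the table in \cite{Kn14}.

Two general lemmas prepare the proofs.

\begin{lemma}\label{lemma:torus}
Let $S$ be a torus, $\widehat X$ a $G\times S$-variety, and $X$ a
$G$-variety with function field $\Bbbk(\widehat X)^S$. Then
$W_{(\widehat X)}=W_{(X)}$, the space $E(X)$ is the quotient of
$E(\widehat X)$ by the image of the rational cocharacters of $S$, and
$\cV_u(\widehat X)$ maps onto $\cV_u(X)$.
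\end{lemma}

\begin{proof}
After shrinking, $\widehat X\to X$ is a geometric quotient and all points
have the same isotropy group in $S$. Taking preimages identifies the
$B$-stable subvarieties of $X$ with the $B\times S$-stable ones of
$\widehat X$. It adds a constant to $d$ and commutes with
$Z\mapsto P_\alpha Z$. This gives the first claim. The second holds since
$\Chi(X)$ consists of the elements of $\Chi(\widehat X)$ which are trivial
on $S$. The third is (V3).
\end{proof}

\begin{lemma}\label{lemma:kernel}
Suppose that $X$ has an affine model. Then the subgroup $W_0\subseteq W$
which fixes $\Chi(X)$ pointwise is generated by simple reflections, and
$W_0\subseteq W_{(X)}$.
\end{lemma}

\begin{proof}
Let $X$ be affine. Every rational $B$-eigenfunction is a quotient of two
regular ones. So $\Chi(X)$ is generated by dominant weights, which proves
the first claim. Let $s_\alpha\in W_0$ and suppose that
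$Z=s_\alpha\cdot X$ differs from $X$. The ideal of $Z$ contains a
$B$-eigenvector $f\ne0$. As $\langle\chi_f,\alpha^\vee\rangle=0$, it is a
$P_\alpha$-eigenvector. Hence it vanishes on $P_\alpha Z=X$, a
contradiction.
\end{proof}

\section{Attracting cells}\label{s:cells}

\emph{Up to and including Proposition~\ref{prop:apex}, the variety $X$ is
affine.} For $f\in\Bbbk[X]$ let $M_f$ be the $G$-module generated by $f$.
We define a linear surjection
\[
\pi\colon\Lambda\to E,\qquad\pi(\lambda)(\chi)=-\langle\chi,\lambda\rangle .
\]

Let $Z\in\Bnn(X)$ and let $\lambda\in C$ be integral. Since $GZ=X$, the
formula
\[
v_{Z,\lambda}(f)=\ord_{s=0}f(g\lambda(s)z),\qquad
(g,z)\in G\times Z\text{ generic},
\]
defines an invariant geometric valuation of $\Bbbk(X)$. We extend the
definition to all $\lambda\in C$ by homogeneity.

\begin{lemma}\label{lemma:vZ}
For $0\ne f\in\Bbbk[X]$ the function $\lambda\mapsto v_{Z,\lambda}(f)$ is
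a minimum of finitely many linear forms. Moreover
$v_{X,\lambda}=\pi(\lambda)$, and
$v_{s_\alpha\cdot Z,\lambda}=v_{Z,\lambda}$ if
$\langle\alpha,\lambda\rangle=0$.
\end{lemma}

\begin{proof}
We have
\[
v_{Z,\lambda}(f)=\min_{h\in M_f}\ord h(\lambda(s)z)
=\min\{-\langle\psi,\lambda\rangle\mid\psi\text{ a weight of }M_f|_Z\}.
\]
If $f$ is a $B$-eigenvector and $Z=X$, the minimum is attained at
$\psi=\chi_f$. Let $\langle\alpha,\lambda\rangle=0$ and $q\in P_\alpha$.
Then $\lambda(s)q\lambda(s)^{-1}\in G(\Bbbk[s])$, so the middle term does
not change when $z$ is replaced by $qz$. Hence
$v_{Z,\lambda}=v_{P_\alpha Z,\lambda}$, and we conclude with (S2).
\end{proof}

In particular $\pi(C)\subseteq\cZ$, so $\cZ$ has non-empty interior
$\cZ^\circ$.

Next we attach a degeneration of $X$ to any invariant geometric valuation
$v$. After rescaling, $v$ has integral values. Put $\widetilde
G=G\times\GG_m$, and let $\GG_m$ act on $X\times\GG_m$ by multiplying the
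last coordinate $t$. Then $\tilde v(\sum f_it^i)=\min(v(f_i)+i)$ defines a
$\widetilde G$-invariant geometric valuation of $\Bbbk(X)(t)$. By (V2) it
is the order along a $\widetilde G$-stable divisor $X_v$ of a model $\fX$.
Removing closed $\widetilde G$-stable subsets, we may assume that:
\begin{itemize}
\item $t\colon\fX\to\mathbb A^1$ is a smooth morphism with $t^{-1}(0)=X_v$;
\item $t^{-1}(1)$ is an open subset of $X$;
\item $X_v$ has a geometric quotient by $\widetilde G$.
\end{itemize}
We always regard $X_v$ as a $\widetilde G$-variety. For $f\in\Bbbk(X)^\times$
let $\gr f$ be the restriction of $f/t^{v(f)}$ to $X_v$. These functions
identify $\Bbbk(X_v)$ with the fraction field of the graded ring
$\gr_v\Bbbk[X]$. This ring is a rational $\widetilde G$-module, so $X_v$
has an affine model. By (V2),
\begin{equation}\label{eq:chars}
\Chi_\QQ(X_v)\text{ is spanned by the pairs }(\chi_f,v(f)),\quad
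f\in\Bbbk(X)^{(B)}.
\end{equation}
Thus $X$ and $X_v$ have the same group $W_0$, and Lemma~\ref{lemma:kernel}
gives $W_0\subseteq W_{(X_v)}$. Finally,
\begin{equation}\label{eq:d}
d(X_v)=d(X).
\end{equation}
Indeed, $d(X_v)\ge d(X)$ by semicontinuity of the dimension of
$U$-orbits, and $d(X_v)<d(\fX)=d(X)+1$ by (S1).

Let $\lambda\in C$ be integral. Let $P\supseteq B$ be the parabolic
subgroup of all $g$ for which $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$
exists, and let $P^u$ be its unipotent radical. Consider the cocharacter
$\lt(s)=(\lambda(s),s)$ of $\widetilde G$. Its fixed points in $\fX$ lie in
$X_v$. Let $F$ be a connected component of the fixed locus, and let $F^+$
be the set of points $x$ whose limit $\rho(x)=\lim_{s\to0}\lt(s)x$ exists
and lies in $F$. By \cite{BB73,He81}, the set $F^+$ is smooth and locally
closed, and $\rho\colon F^+\to F$ is a bundle of affine spaces. The tangent
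space of $\rho^{-1}(y)$ at $y\in F$ is the part of $T_y\fX$ of positive
weight. The map $\rho$ is $P$-equivariant, where $P$ acts on $F$ through
$P/P^u$. Put
\[
F^+_1=F^+\cap t^{-1}(1)\subseteq X,\qquad F^+_0=F^+\cap X_v.
\]

\begin{lemma}\label{lemma:cells}
Both $F^+_1$ and $F_0^+$ map onto $F$, and all fibers are $P^u$-orbits.
\end{lemma}

\begin{proof}
Let $y\in F$ and $A=\rho^{-1}(y)$, and let $A_0$, $A_1$ be the subsets of
$A$ where $t=0$, $t=1$. The form $dt$ is non-zero on the weight one part of
$T_y\fX$, so $t$ is not constant on $A$. As $A\setminus A_0\cong
A_1\times\GG_m$, the set $A_1$ is irreducible and $\dim A_1=\dim A_0$.

The set $A_0$ is the attracting set of $y$ in the smooth variety $X_v$,
hence an affine space. Because of the geometric quotient it lies in the
orbit $\widetilde Gy$. Let $H$ be the reduced isotropy group of $y$. The
map $\widetilde G/H\to\widetilde Gy$ is finite and bijective, so it matches
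the attracting sets. The Lie algebra of $\widetilde G$ maps onto the tangent
space of $\widetilde G/H$ at the base point, and its part of positive
weight is the Lie algebra of $P^u$. Hence $P^uy$ is dense in $A_0$. Orbits
of unipotent groups in affine varieties are closed, so $A_0=P^uy$.

Let $x\in A_1$. The dimension of the $P^u$-orbit of $\lt(s)x$ does not
depend on $s$. Therefore $\dim P^ux\ge\dim P^uy=\dim A_1$, and again
$P^ux=A_1$.
\end{proof}

It follows that the $B$-stable closed subvarieties of $F_1^+$, of $F$ and
of $F_0^+$ correspond bijectively to each other. This correspondence
preserves the number $d$, as well as stability under $P$.

\begin{proposition}\label{prop:cells}
Let $\lambda\in C$ and let $v$ be an invariant geometric valuation. There
is an injection
\[
\{Z\in\Bnn(X)\mid v_{Z,\lambda}=v\}\longrightarrow
\{w\cdot X_v\mid w\in W,\ v=\pi(w^{-1}\lambda)\}
\]
which takes $P$-stable elements to $P$-stable elements. It is bijective if
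$\lambda\in C^\circ$. In particular, $v_{Z,\lambda}$ is always central and
lies in $\pi(W\lambda)$.
\end{proposition}

\begin{proof}
We rescale so that $\lambda$ and $v$ are integral. By (S3) and
\eqref{eq:chars}, the set on the right consists of the $Z_0\in\Bnn(X_v)$
such that $\lt$ annihilates $\Chi(Z_0)$. Equivalently, $\lt$ acts trivially
on $\Bbbk(Z_0)^U$.

For $Z\in\Bnn(X)$ consider the dominant rational map
\[
\varphi\colon G\times Z\times\mathbb A^1\dashrightarrow\fX,\qquad
(g,z,s)\mapsto g\lt(s)z=(g\lambda(s)z,s).
\]
The restriction of $\ord_{s=0}$ to $\Bbbk(X)(t)$ is $\GG_m$-invariant, as
the substitution $(g,s)\mapsto(g\lambda(a)^{-1},as)$ shows. It extends
$v_{Z,\lambda}$ and has value $1$ on $t$, so it equals $\tilde
v_{Z,\lambda}$. Thus $v_{Z,\lambda}=v$ if and only if $\varphi$ is defined
at the generic point of $\{s=0\}$ and maps it to the generic point of
$X_v$.

Suppose this is so. Then a dense open subset of $Z$ lies in $F_1^+$ for
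some $F$. Let $Z_0\subseteq X_v$ be the closure of the corresponding
subvariety of $F^+_0$. By Lemma~\ref{lemma:cells}, the general $U$-orbits
in $Z_0$ are stable under $\lt$. Hence $Z_0$ is stable under
$B\times\GG_m$, and $\lt$ acts trivially on $\Bbbk(Z_0)^U$. We have
$d(Z_0)=d(Z)=d(X_v)$ by \eqref{eq:d}, so $Z_0\in\Bnn(X_v)$. Since $Z_0$
determines $F$ and $Z$, we obtain the required injection.

Now let $\lambda\in C^\circ$, so that $P^u=U$, and let $Z_0$ be in the set
on the right. By Rosenlicht's theorem, a general $U$-orbit in $Z_0$ is
stable under $\lt$. The isotropy group of one of its points in
$U\rtimes\lt(\GG_m)$ then contains a maximal torus, which is $U$-conjugate
to $\lt(\GG_m)$. So the orbit contains a fixed point of $\lt$, and is
attracted to it. Hence a dense open subset of $Z_0$ lies in $F_0^+$ for
some $F$. The corresponding $Z\subseteq X$ has $d(Z)=d(X)$, so it belongs
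to $\Bnn(X)$. The image of $\{s=0\}$ under $\varphi$ is dense in
$GZ_0=\widetilde GZ_0=X_v$. Thus $v_{Z,\lambda}=v$.
\end{proof}

The maps $\pi\circ w^{-1}$ and $\pi\circ y^{-1}$ coincide exactly when
$wW_0=yW_0$. We call $\lambda\in C^\circ$ \emph{general} if distinct maps
of this form have distinct values at $\lambda$. Since $W_0$ fixes $X_v$,
the proposition yields:

\begin{corollary}\label{cor:bij}
For general $\lambda$, the map $Z\mapsto v_{Z,\lambda}$ is a bijection
from $\Bnn(X)$ onto $\pi(W\lambda)\cap\cZ$.
\end{corollary}

\section{Central valuations}\label{s:central}

Our next task is to make this bijection explicit. By Lemma~\ref{lemma:vZ}
the maps $C\to E$, $\lambda\mapsto v_{Z,\lambda}$, are continuous and
piecewise linear. In this section we extend them, and all cones, to real
scalars. For $w\in W$ consider the open convex set
\[
C_w=\{\lambda\in C^\circ\mid\pi(w^{-1}\lambda)\in\cZ^\circ\}.
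\]

\begin{lemma}\label{lemma:linear}
If $C_w\ne\emptyset$, then there is a unique $Z(w)\in\Bnn(X)$ with
$v_{Z(w),\lambda}=\pi(w^{-1}\lambda)$ for all $\lambda\in C_w$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:bij}, at most one $Z$ satisfies this identity on a
given non-empty open subset of $C_w$. As $C_w$ is connected, it suffices
to find $Z$ near a given point $\lambda_0\in C_w$.

Put $v=\pi(w^{-1}\lambda_0)$. Let $\mathcal S$ be the set of all $Z$ with
$v_{Z,\lambda_0}=v$. Let $\mathcal L$ be the set of those maps
$\pi\circ y^{-1}$, $y\in W$, which send $\lambda_0$ to $v$. Let $\lambda$
be general and close to $\lambda_0$. Then $\ell(\lambda)\in\cZ$ for all
$\ell\in\mathcal L$, because $v\in\cZ^\circ$. By continuity, the bijection
of Corollary~\ref{cor:bij} maps $\mathcal S$ onto the set of these points.
Therefore
\[
\sum_{Z\in\mathcal S}v_{Z,\lambda}=\sum_{\ell\in\mathcal L}\ell(\lambda)
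\qquad\text{for all $\lambda$ near $\lambda_0$.}
\]
Evaluate both sides on a $B$-eigenvector $f\in\Bbbk[X]$. The terms on the
left are concave in $\lambda$ by Lemma~\ref{lemma:vZ}, and their sum is
linear. So each of them is linear near $\lambda_0$. The weights $\chi_f$
span $\Chi_\QQ(X)$, hence the maps $\lambda\mapsto v_{Z,\lambda}$,
$Z\in\mathcal S$, are linear near $\lambda_0$. They must then be the
elements of $\mathcal L$, and one of these is $\pi\circ w^{-1}$.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\lambda\in C$ and $w\in W$. If $\pi(w^{-1}\lambda)\in\cZ$, then
$v_{w\cdot X,\lambda}=\pi(w^{-1}\lambda)$.
\end{proposition}

\begin{proof}
We first show that $Z(w)=w\cdot X$ whenever $C_w\ne\emptyset$. For $w=e$
this is Lemma~\ref{lemma:vZ}. The set $\Omega=\pi^{-1}(\cZ^\circ)$ is open
and convex. So any two Weyl chambers meeting $\Omega$ are joined by a
gallery which crosses its walls inside $\Omega$. It is therefore enough to
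prove
\begin{equation}\label{eq:wall}
Z(s_\alpha w)=s_\alpha\cdot Z(w)
\end{equation}
when $v=\pi(w^{-1}\lambda_0)$ lies in $\cZ^\circ$ for some $\lambda_0$ in
the relative interior of the facet $C\cap\alpha^\perp$.

We may take $\lambda_0$ rational, and such that $\pi(y^{-1}\lambda_0)=v$
only if $\pi\circ y^{-1}$ and $\pi\circ w^{-1}$ agree on $\alpha^\perp$.
In that case $y\chi-w\chi\in\QQ\alpha$ for all $\chi\in\Chi(X)$. Comparing
lengths, we get $y\chi\in\{w\chi,s_\alpha w\chi\}$. Choosing $\chi$ with
isotropy group $W_0$, we see that
\begin{equation}\label{eq:cosets}
\pi(y^{-1}\lambda_0)=v\iff y\in wW_0\cup s_\alpha wW_0 .
\end{equation}
Let $\mathcal S$ be the set of all $Z$ with $v_{Z,\lambda_0}=v$. Applying
Corollary~\ref{cor:bij} to a general $\lambda$ near $\lambda_0$ gives
$\mathcal S=\{Z(w),Z(s_\alpha w)\}$. By Lemma~\ref{lemma:vZ} this set is
stable under $s_\alpha$. So \eqref{eq:wall} can fail only if $\mathcal S$
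consists of two distinct fixed points of $s_\alpha$. Both are then
$P_\alpha$-stable. Proposition~\ref{prop:cells} for $\lambda_0$, together
with \eqref{eq:cosets}, turns them into two distinct $P_\alpha$-stable
elements of $\{w\cdot X_v,s_\alpha w\cdot X_v\}$. This contradicts (S2).

Now let $\lambda$ and $w$ be as in the statement. The point
$w^{-1}\lambda$ lies in the closure of $\Omega$. Hence it equals
$y^{-1}\lambda$ for some $y$ such that $\lambda$ is in the closure of
$C_y$. By continuity $v_{y\cdot X,\lambda}=\pi(w^{-1}\lambda)$. The element
$wy^{-1}$ fixes $\lambda$, so it is a product of simple reflections fixing
$\lambda$. Thus $v_{w\cdot X,\lambda}=v_{y\cdot X,\lambda}$ by
Lemma~\ref{lemma:vZ}.
\end{proof}

\begin{corollary}\label{cor:central}
Theorem~\ref{thm:val}(a) holds for affine $X$, and the kernel is $W_0$.
\end{corollary}

\begin{proof}
The kernel is $W_0$ by Lemma~\ref{lemma:kernel}. We claim that every
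$W_X$-orbit in $E$ meets $\cZ$ in exactly one point.

Suppose that $\mu$ and $\gamma\mu$ lie in $\cZ$, with $\gamma\in W_{(X)}$.
Write $\mu=\pi(w^{-1}\lambda)$ with $\lambda\in C$. Then
Proposition~\ref{prop:formula} gives
\[
\gamma\mu=v_{w\gamma^{-1}\cdot X,\lambda}=v_{w\cdot X,\lambda}=\mu.
\]
Next let $\mu=\pi(w^{-1}\lambda)$ with $w$ arbitrary and $\lambda$ general.
By Corollary~\ref{cor:bij} we have
$v_{w\cdot X,\lambda}=\pi(y^{-1}\lambda)\in\cZ$ for some $y$. This
valuation is also $v_{y\cdot X,\lambda}$, so $w\cdot X=y\cdot X$. Hence
$y^{-1}w$ belongs to $W_{(X)}$ and moves $\mu$ into $\cZ$. Such points
$\mu$ are dense in $E$, which proves the claim.

Every facet of $\cZ$ therefore has a relatively open subset contained in
$\gamma\cZ$ for some $\gamma\ne e$ in $W_X$. By the claim, $\gamma$ fixes
this subset pointwise, so it is the reflection in the facet. Let $W'$ be
generated by these reflections. In any $W'$-orbit, a point closest to a
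given point of $\cZ^\circ$ lies in $\cZ$. So the $W'$-translates of $\cZ$
cover $E$, and the claim forces $W'=W_X$. The facets of $\cZ$ lie in
mirrors of $W_X$, and by the claim no mirror meets $\cZ^\circ$. Thus $\cZ$
is a chamber. It contains $\pi(C)$, which is the image of $-C$.
\end{proof}

\section{Other valuations}\label{s:other}

We now apply Corollary~\ref{cor:central} to the varieties $X_v$, in order
to determine the shape of $\cV_u$. Let $v\in\cV_u$. The first projection
$\Chi_\QQ(X_v)\to\Chi_\QQ(X)$ makes $E$ a subspace of $E(X_v)$. By
\eqref{eq:chars} we have $E(X_v)=E$ if $u=0$. Otherwise
$E(X_v)=E\oplus\QQ$, and $W_{(X_v)}$ acts trivially on the second summand.
In both cases $W_{(X_v)}$ acts on $E$ as a reflection group with chamber
$\cZ(X_v)\cap E$.

\begin{lemma}\label{lemma:tangent}
The tangent cone of the polyhedron $\cV_u$ at $v$ is $\cZ(X_v)\cap E$.
\end{lemma}

\begin{proof}
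Let $\mu\in E$, and suppose that $v_\varepsilon=v+\varepsilon\mu$ lies in
$\cV_u$ for small rational $\varepsilon\ge0$. Let $0\ne f\in\Bbbk[X]$ and
$R=\bigoplus_{n\ge0}M_f^n$. The algebra $R^U$ is generated by finitely many
$B$-eigenvectors $f_i\in M_f^{n_i}$ with $n_i>0$ (see \cite{Gr97}). Every
invariant valuation $v'$ satisfies
\begin{equation}\label{eq:min}
v'(f)=\min_i v'(f_i)/n_i.
\end{equation}
Indeed, $v'\ge nv'(f)$ on $M_f^n$. The elements for which the inequality is
strict span a $G$-stable prime ideal $I$, and $f\notin I$. So $R/I$
contains a non-zero $U$-invariant of positive degree. A power of it lifts
to $R^U$ (see \cite{Gr97}), hence some $f_i$ is not in $I$.

By \eqref{eq:min}, we have $v_\varepsilon(f)=v(f)+\varepsilon\nu(f)$ for
small $\varepsilon$, with some $\nu(f)\in\QQ$. This number depends only on
$\gr f$. Taking the minimum over homogeneous components, we obtain a
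$\widetilde G$-invariant valuation $\nu$ of $\gr_v\Bbbk[X]$. On
$B$-eigenfunctions $\nu(\gr f)=\mu(\chi_f)$. By (V2), the valuation $\nu$
is central and equal to $\mu$. Thus $\mu\in\cZ(X_v)$.

Conversely, let $\mu\in\cZ(X_v)\cap E$. Write $\mu=\pi(w^{-1}\lambda)$ with
$\lambda\in C$, and put $Z_0=w\cdot X_v$. Then $\mu=v_{Z_0,\lambda}$ by
Proposition~\ref{prop:formula}. Since $t$ is smooth, it has a formal
section $x\in\fX(\Bbbk(Z_0)[[t]])$ through the generic point $z$ of $Z_0$.
We view $x$ as a point of $X$ over $\Bbbk(Z_0)((t))$. For generic $g\in G$
we have $f(gx)=t^{v(f)}\big((\gr f)(gz)+O(t)\big)$, and $(\gr f)(gz)\ne0$
because $GZ_0=X_v$. So for rational $\varepsilon>0$,
\[
v_\varepsilon(f)=\ord_t f\big(g\lambda(t^\varepsilon)x\big)
\]
is a $G$-invariant valuation of $\Bbbk(X)$. For $f\in\Bbbk[X]$, expand
$f(g\,\cdot)$ in a basis of $T$-eigenvectors of $M_f$. This shows that,
for $\varepsilon$ small depending on $f$,
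\begin{equation}\label{eq:eps}
v_\varepsilon(f)=v(f)+\varepsilon\,v_{Z_0,\lambda}(\gr f),
\end{equation}
and that $f(g\lambda(t^\varepsilon)x)$ has the same leading coefficient as
$(\gr f)(g\lambda(s)z)$. Both statements extend to quotients.

It remains to make the bound on $\varepsilon$ uniform on $\Bbbk(X)^{(B)}$.
As $u$ is geometric, $\Bbbk(X)^B$ has a transcendence basis
$f_1,\dots,f_c$ in which at most one element has $u(f_i)\ne0$, while the
others have algebraically independent residues. The valuation
$v_{Z_0,\lambda}$ is trivial on the field generated by these residues. So
for small $\varepsilon$ the corresponding $f_i$ also have algebraically
independent residues for $v_\varepsilon$, and $v_\varepsilon(f_i)=u(f_i)$
for all $i$. Hence $v_\varepsilon=u$ on $\Bbbk(f_1,\dots,f_c)$. A valuation
of this field has only finitely many extensions to $\Bbbk(X)^B$, and
finitely many functions tell them apart. Apply \eqref{eq:eps} to these
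functions, and to finitely many eigenfunctions whose weights generate
$\Chi(X)$. We find that $v_\varepsilon$ lies in $\cV_u$ and equals
$v+\varepsilon\mu$ for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:apex}
Theorem~\ref{thm:val}(b) holds for affine $X$. Moreover, the isotropy group
of $v\in\cV_u$ in $W_{(X)}$ is $W_{(X_v)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:tangent}, all tangent cones of $\cV_u$ are chambers of
finite reflection groups, for one and the same scalar product on $E$. By
(V1) they all contain $\cZ$. Divide by the largest linear subspace of
$\cZ$. The polyhedron then has vertices. The tangent cone at a vertex is
a chamber containing no line, so any two of its elements have non-negative
scalar product.

Suppose that there is a bounded edge, with end points $a$ and $b$. The
tangent cone at $a$ shows $(\mu,b-a)\ge0$ for all $\mu\in\cZ$. The one at
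$b$ shows $(\mu,a-b)\ge0$. So $\cZ$ lies in a hyperplane, which is false.
Hence there is only one vertex, and $\cV_u$ is a translate of its
recession cone $\cZ$.

The isotropy group of $v$ in $W_X$ is generated by the reflections in the
facets of $\cV_u$ through $v$. By Lemma~\ref{lemma:tangent}, this is also
the group by which $W_{(X_v)}$ acts on $E$. So the two groups in the
statement normalize $\Chi_\QQ(X)$ and have the same image in
$\operatorname{GL}(E)$. Both contain $W_0$, hence they are equal.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:val} holds for every $G$-variety $X$.
\end{corollary}

\begin{proof}
By Sumihiro's theorem we may assume that $X$ is closed in $\PP(V)$ for a
$G$-module $V$. The cone $\widehat X\subseteq V$ is an affine
$G\times\GG_m$-variety. By Lemma~\ref{lemma:torus} it has the same group
$W_{(X)}$, and $E(X)$ is the quotient of $E(\widehat X)$ by a line which
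this group fixes pointwise. So (a) and (b) descend from $\widehat X$ to
$X$. Lift $v$ to $\hat v\in\cV_u(\widehat X)$. As $W_{(X)}$ is finite, $v$
and $\hat v$ have the same isotropy group. The field $\Bbbk(D_v)$ consists
of the $\GG_m^2$-invariants in the fraction field of
$\gr_{\hat v}\Bbbk[\widehat X]$. Thus (c) follows from
Proposition~\ref{prop:apex} and Lemma~\ref{lemma:torus}.
\end{proof}

\section{The spherical orbit}\label{s:orbit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $c(X)>0$. Choose a non-trivial geometric valuation $u$ of
$\Bbbk(X)^B$, and put $D=D_{v_u}$. By (V2), the field $\Bbbk(D)^B$ is
algebraic over the residue field of $u$, so $c(D)=c(X)-1$. Since $u\ne0$,
every $B$-eigenfunction on $X$ has a power which becomes a unit for $v_u$
after multiplication by a $B$-invariant function. Together with (V2) this
gives $\Chi_\QQ(D)=\Chi_\QQ(X)$. Theorem~\ref{thm:val}(c) yields
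$W_{(D)}=W_{(X)}$, and then $\cZ(D)=\cZ(X)$ by part (a).

We repeat this step $c(X)$ times and compose the valuations. The result is
a valuation ring $\mathcal O\subseteq\Bbbk(X)$ which is $G$-stable. Its
residue field is the function field of a spherical $G$-variety $Y'$, and
$Y'$ has the required invariants.

It remains to realize $Y'$ in a model of $X$. Let $X\subseteq\PP(V)$ and
$\widehat X$ be as above. Choose $h_1,\dots,h_m\in\mathcal O$ which
generate $\Bbbk(X)$ and whose residues generate $\Bbbk(Y')$. Write
$h_j=a_j/a_0$, with $a_0,\dots,a_m\in\Bbbk[\widehat X]$ homogeneous of the
same degree. Let $M$ be the $G$-module generated by the $a_j$. The
subspaces $M\cap\mathcal Oa$, for $0\ne a\in M$, form a finite chain which
is permuted by $G$. So each of them is $G$-stable. Taking $a=a_0$ gives
$M\subseteq\mathcal Oa_0$.

Let $X'$ be the normalization of the closure of the image of $X$ in
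$\PP(M^*)$. It is a projective model of $X$. The center of $\mathcal O$ on
$X'$ is $G$-stable, and its local ring contains all $h_j$. Hence its
function field is $\Bbbk(Y')$, and we take for $Y$ its open $G$-orbit. The
bijection is $w\cdot X\mapsto w\cdot Y$. It preserves rational character
groups by (S3), and codimensions since these are given by lengths in $W$.
\end{proof}

\begin{remarks}
(1) One can use $X_{v_u}$ in place of $D_{v_u}$ at each step. This shows
that an affine $G$-variety of complexity $c$ degenerates birationally,
through $c$ smooth families over $\mathbb A^1$, to a spherical
$G\times\GG_m^c$-variety of the same dimension and with the same group
$W_{(X)}$.

(2) The integral character group cannot be preserved in
Theorem~\ref{thm:main}. Let $G=\SL(2)$ act on $X=G$ by left translations.
Then $W_{(X)}=W$ and $r(X)=1$, so the isotropy group of $Y$ contains a
maximal torus. Hence $\Chi(Y)$ lies in the root lattice, whereas $\Chi(X)$
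is the weight lattice.
\end{remarks}

\end{document}
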